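# The Fujita–Kato theorem on arbitrary open sets from a single estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monniaux proved that on any open set in $\mathbb R^3$ the Navier–Stokes equations with initial value in $D(A^{1/4})$ have a unique local mild solution, with scale-invariant bounds on the solution and on its time derivative. We give a short proof based on one integral estimate and one contraction in one norm. Time runs over a complex sector, so the derivative bound is Cauchy's inequality. The proof differentiates neither the nonlinearity nor the Duhamel integral, and it uses no interpolation spaces or fractional Sobolev embeddings.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be any open set. Vector fields are complex valued. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\langle u,v\rangle=\int_\Omega u\cdot\bar v$.

The setting is that of [11]. Let $H$ be the orthogonal complement in $L^2(\Omega)^3$ of the gradients $\nabla p\in L^2(\Omega)^3$, $p\in L^2_{\rm loc}(\Omega)$. Equivalently, $H$ is the closure of the divergence-free test fields. Put $V=H\cap H^1_0(\Omega)^3$. The Stokes operator $A$ is the nonnegative self-adjoint operator in $H$ associated with the closed form $\langle\nabla u,\nabla v\rangle$ on $V$. As for any such form [7, Ch. VI, §2],
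$$
D(A^{1/2})=V,\qquad \|A^{1/2}v\|=\|\nabla v\|.
$$
The spaces $D(A^a)$ carry their graph norms.

Since $V\subset L^3$, a field $g\in L^{3/2}$ defines a functional $\mathbb Pg=\langle g,\cdot\rangle$ on $V$. The semigroup acts on it by duality: for $\operatorname{Re}z>0$, the element $e^{-zA}\mathbb Pg\in H$ is given by
$$
\langle e^{-zA}\mathbb Pg,\varphi\rangle=\langle g,e^{-\bar zA}\varphi\rangle\qquad(\varphi\in H).
$$
With $N(u)=-(u\cdot\nabla)u$, the mild form of the Navier–Stokes equations is
$$
u(t)=e^{-tA}u_0+\int_0^t e^{-(t-s)A}\,\mathbb PN(u(s))\,ds. \tag{M}
$$
This is the equation $u=\alpha+\Phi(u,u)$ of [11]. As there, $\mathcal E_T$ is the space of all
$$
u\in C([0,T];D(A^{1/4}))\cap C^1((0,T];D(A^{1/4}))
$$
such that
$$
\sup_{0<t<T}t^{1/4}\|A^{1/2}u(t)\|+\sup_{0<t<T}t\,\|A^{1/4}u'(t)\|<\infty .
$$

**Theorem.** *Let $u_0\in D(A^{1/4})$.*

**(a)** *There is $T>0$ such that* (M) *has a solution $u\in\mathcal E_T$. If $\|A^{1/4}u_0\|\le 1/24$, every $T>0$ will do. The solution is analytic on $(0,T]$ with values in $V$, and*
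$$
t^n\|A^{1/4}u^{(n)}(t)\|\le 2^{n+1}\,n!\,\|A^{1/4}u_0\|\qquad(0<t\le T,\ n\ge0).
$$

**(b)** *For every $T>0$, equation* (M) *has at most one solution in $\mathcal E_T$.*

This contains the main theorem of [11], which is Theorem 3.2 in the arXiv version. If $u_0$ is real, then $\bar u$ also solves (M), so $u$ is real by (b).

## 2. Earlier proofs and what is new

Kato and Fujita [5, 8] solved the problem for data in $D(A^{1/4})$ on smooth bounded domains. The time weights and Beta integrals used below come from their method. General domains were treated by Sohr [13, Theorem V.4.2.2] and Monniaux [11]. Haak and Kunstmann [6] and Farwig and Sohr [3] allowed larger classes of initial values. The literature offers two routes to the class $\mathcal E_T$.

**Contraction in $\mathcal E_T$.** Monniaux estimates the bilinear term in each of the three parts of the norm of $\mathcal E_T$. She uses the embedding $D(A^{1/4})\subset L^3$, obtained by interpolation. For the time derivative she differentiates the nonlinearity and estimates it in a second negative-order space. She then splits the Duhamel integral at $t/2$, differentiates it, and bounds three terms.

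**Contraction in one norm, followed by a regularity proof.** The shortest existence arguments use one weighted norm. See [6], and [12, §3.2] for the whole space. That norm contains no time derivative. To reach $\mathcal E_T$ one needs a second stage, such as a Hölder bootstrap as in [5], or the parameter trick of Masuda [9] and Angenent [1], which uses the implicit function theorem.

**The present proof** costs no more than the first stage of the second route, plus Cauchy's inequality. It rests on three choices.

1. The one-norm contraction is run on a sector with vertex at $t=0$. The estimate is the same as on the real axis. The sector contains a disc of radius $t/2$ about $t$, which gives exactly the weight on $u'$ required in $\mathcal E_T$.
2. The unknown is the nonlinear term $f=N(u)$, with values in $L^{3/2}$. Completeness is then immediate even if $0$ lies in the spectrum of $A$. No shift $\delta+A$ and no homogeneous or extrapolation spaces are needed.
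3. Hölder's inequality is applied after the semigroup has acted. The only embedding needed is therefore $H^1_0\subset L^6$.

The same estimate gives uniqueness in all of $\mathcal E_T$, whereas a contraction argument by itself gives it only in a ball.

The ingredients are classical. Time analyticity goes back to Masuda [9] and Foias and Temam [4] for the Navier–Stokes equations, and Hayden and Massey [2] proved it for abstract semilinear equations. Deducing derivative bounds from it is standard. See also [10] for holomorphic solutions on sectors and [16] for smoothing rates. What is new here, to my knowledge, is the resulting proof of Monniaux's theorem, in which complex time replaces the whole regularity argument. I make no priority claim for analyticity or for uniqueness as such.

## 3. Proof

### Two standard inequalities

For $v\in V$, extension by zero gives Sobolev's inequality $\|v\|_6\le\|\nabla v\|$. (The best constant is less than $1$ [14]. Any other constant would change only the numerical values below.) By Hölder's inequality, for $u,v\in V$,
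$$
\|v\|_3^2\le\|v\|\,\|A^{1/2}v\|,\qquad
\|N(u)-N(v)\|_{3/2}\le(\|\nabla u\|+\|\nabla v\|)\,\|\nabla(u-v)\|. \tag{1}
$$

Let $\Sigma=\{z\ne0:|\arg z|<\pi/3\}$, so that $\operatorname{Re}z\ge|z|/2$ on $\Sigma$. For $x\ge0$ and $0\le a\le5/4$ we have $x^ae^{-x/2}\le(2a/e)^a\le1$. Hence, by the spectral theorem,
$$
\|A^ae^{-zA}\|\le|z|^{-a}\qquad(z\in\Sigma,\ 0\le a\le 5/4). \tag{2}
$$
The function $\alpha(z)=e^{-zA}u_0$ is holomorphic from $\Sigma$ to $V$. Apply (2) with $a=1/4$ to the vector $A^{1/4}u_0$, and use dominated convergence in the spectral integral. This gives
$$
|z|^{1/4}\|\nabla\alpha(z)\|\le\|A^{1/4}u_0\|,\qquad
|z|^{1/4}\|\nabla\alpha(z)\|\to0\quad(z\to0). \tag{3}
$$

### The estimate

For $z\in\Sigma$, write the Duhamel integral along the segment from $0$ to $z$:
$$
Sf(z)=z\int_0^1e^{-(1-s)zA}\,\mathbb Pf(sz)\,ds.
$$
Then (M) reads $u=\alpha+SN(u)$. For $0\le a<3/4$ put
$$
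k_a(s)=(1-s)^{-a-1/4}s^{-1/2},
$$
which is integrable on $(0,1)$. Since $k_{1/2}(s)<(1-s)^{-3/4}+s^{-1/2}$, we have
$$
\int_0^1k_{1/4}\le\int_0^1k_{1/2}=:\beta<6 .
$$

**Lemma.** *Let $0\le a<3/4$ and $z\in\Sigma$. Let $f$ be a measurable $L^{3/2}$-valued function on the segment $(0,z)$, with $|\zeta|^{1/2}\|f(\zeta)\|_{3/2}$ bounded. Then $Sf(z)\in D(A^a)$ and*
$$
|z|^{a-1/4}\|A^aSf(z)\|\le\int_0^1k_a(s)\,|sz|^{1/2}\|f(sz)\|_{3/2}\,ds. \tag{4}
$$
*If $f$ is holomorphic on $\Sigma\cap\{|z|<R\}$, with $|z|^{1/2}\|f(z)\|_{3/2}$ bounded, then $Sf$ is holomorphic there with values in $D(A^a)$.*

*Proof.* Let $g\in L^{3/2}$ and $\varphi\in D(A^a)$. By (1) and (2),
$$
|\langle e^{-zA}\mathbb Pg,A^a\varphi\rangle|
\le\|g\|_{3/2}\,\|A^ae^{-\bar zA}\varphi\|_3
\le|z|^{-a-1/4}\|g\|_{3/2}\,\|\varphi\|.
$$
Since $A^a$ is self-adjoint, $A^ae^{-zA}\mathbb P$ maps $L^{3/2}$ to $H$ with norm at most $|z|^{-a-1/4}$. Inserting this bound in the integral gives (4).

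This operator is holomorphic in $z$, because it equals $e^{-(z-\eta)A}A^ae^{-\eta A}\mathbb P$ for $0<\eta<\operatorname{Re}z$. So if $f$ is holomorphic, the integrand of $A^aSf(z)$ is holomorphic in $z$. It is dominated by a multiple of $k_a(s)$, locally uniformly in $z$, so the integral is holomorphic too. The same holds with $a=0$, which accounts for the graph norm. ∎

### Existence

Let $\Sigma_T=\Sigma\cap\{|z|<2T\}$ and $[v]=\sup_{\Sigma_T}|z|^{1/4}\|\nabla v(z)\|$. By (3) we can choose $T>0$ so that
$$
\varepsilon:=[\alpha]\le 1/24 .
$$
Also $\varepsilon\le\|A^{1/4}u_0\|$, so every $T$ will do if $\|A^{1/4}u_0\|\le1/24$.

Let $X$ be the space of holomorphic $f:\Sigma_T\to L^{3/2}$ for which $|z|^{1/2}\|f(z)\|_{3/2}$ is bounded and tends to $0$ as $z\to0$. Give it the norm
$$
\|f\|_X=\sup_{\Sigma_T}|z|^{1/2}\|f(z)\|_{3/2}.
$$
It is a Banach space, since locally uniform limits of holomorphic functions are holomorphic.

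For $f\in X$ put $u_f=\alpha+Sf$. By (3) and the Lemma with $a=1/2$, the function $u_f$ is holomorphic into $V$, and $|z|^{1/4}\|\nabla u_f(z)\|$ is bounded and tends to $0$ as $z\to0$. Since $N$ comes from a bounded complex-bilinear map $V\times V\to L^{3/2}$, it follows that $N(u_f)\in X$.

If $\|f\|_X,\|g\|_X\le4\varepsilon^2$, then (4) and (1) give
$$
[u_f]\le\varepsilon+4\beta\varepsilon^2\le2\varepsilon,\qquad
\|N(u_f)\|_X\le4\varepsilon^2,\qquad
\|N(u_f)-N(u_g)\|_X\le4\varepsilon\beta\,\|f-g\|_X .
$$
As $4\varepsilon\beta<1$, the map $f\mapsto N(u_f)$ is a contraction of this closed ball. Let $f$ be its fixed point, and set $u=u_f$ and $u(0)=u_0$. Then $u$ solves (M), is holomorphic from $\Sigma_T$ to $V$, and satisfies $t^{1/4}\|A^{1/2}u(t)\|\le2\varepsilon$.

By (4) with $a=0$ and $a=1/4$, we have $Sf(z)\to0$ in $D(A^{1/4})$ as $z\to0$. Hence $u\in C([0,T];D(A^{1/4}))$. The case $a=1/4$ also gives
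$$
\|A^{1/4}u(z)\|\le\|A^{1/4}u_0\|+4\beta\varepsilon^2\le2\|A^{1/4}u_0\|\qquad(z\in\Sigma_T).
$$
For $0<t\le T$, the disc $|z-t|\le t/2$ lies in $\Sigma_T$. Cauchy's inequality yields
$$
\|A^{1/4}u^{(n)}(t)\|\le n!\,(2/t)^n\cdot2\|A^{1/4}u_0\|.
$$
The case $n=1$ shows that $u\in\mathcal E_T$. This proves (a).

### Uniqueness

Now let $T>0$ be arbitrary, and let $u\in\mathcal E_T$ be any solution. It is measurable into $V$, being the pointwise limit on $(0,T)$ of the continuous functions $e^{-A/n}u$. By (1), the Lemma applies to $N(u)$ for real times.

Put $w=u-\alpha=SN(u)$. Then $t^{3/8}\|A^{5/8}w(t)\|$ is bounded by (4), and $\|A^{1/4}w(t)\|\to0$ as $t\to0$ by continuity. Hölder's inequality in the spectral integral gives
$$
t^{1/4}\|A^{1/2}w(t)\|\le\|A^{1/4}w(t)\|^{1/3}\big(t^{3/8}\|A^{5/8}w(t)\|\big)^{2/3}\to0 .
$$
With (3), this shows that every solution in $\mathcal E_T$ satisfies
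$$
t^{1/4}\|\nabla u(t)\|\to0\qquad(t\to0). \tag{5}
$$

Let $u,v\in\mathcal E_T$ be two solutions, and let $\tau\in[0,T]$ be the largest time such that $u=v$ on $[0,\tau]$. Suppose that $\tau<T$. For $\tau<t<T$ define the finite quantities
$$
m(t)=\sup_{0<r\le t}r^{1/4}\big(\|\nabla u(r)\|+\|\nabla v(r)\|\big),\qquad
d(t)=\sup_{0<r\le t}r^{1/4}\|\nabla(u-v)(r)\|.
$$
We have $u-v=S(N(u)-N(v))$, and $N(u)-N(v)$ vanishes up to time $\tau$. So (4) and (1) give
$$
d(t)\le\Big(m(t)\int_{\tau/t}^1k_{1/2}(s)\,ds\Big)\,d(t).
$$
The bracket tends to $0$ as $t\downarrow\tau$. For $\tau=0$ this follows from (5), and for $\tau>0$ the interval of integration shrinks to a point. Thus $d(t)=0$ for some $t>\tau$, contrary to the choice of $\tau$. This proves (b). ∎

## 4. The solution is strong

For completeness we also recover the conclusion of [11, §4]. As there, the pressure comes from de Rham's theorem: a vector distribution on an open set that vanishes on all divergence-free test fields is a gradient [15, Ch. I, Proposition 1.1].

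**Corollary.** *Let $u$ be the solution in* (a). *For each $t\in(0,T]$ there is a distribution $\pi(t)$ with $\nabla\pi(t)\in H^{-1}(\Omega)^3$ and*
$$
-\Delta u+\nabla\pi=-u'-(u\cdot\nabla)u\in L^3(\Omega)^3+L^{3/2}(\Omega)^3 .
$$

*Proof.* Let $\varphi\in D(A^{3/2})$. Then $t\mapsto e^{-tA}\varphi$ is $C^1$ on $[0,\infty)$ with values in $V\subset L^3$. Also $N(u)$ is continuous and integrable on $(0,T]$ with values in $L^{3/2}$. We may therefore differentiate the scalar identity
$$
\langle u(t),\varphi\rangle=\langle u_0,e^{-tA}\varphi\rangle+\int_0^t\langle N(u(s)),e^{-(t-s)A}\varphi\rangle\,ds .
$$
This gives
$$
\langle u',\varphi\rangle=\langle N(u),\varphi\rangle-\langle u,A\varphi\rangle
=\langle N(u),\varphi\rangle-\langle\nabla u,\nabla\varphi\rangle .
$$
By density, the first and last expressions agree for all $\varphi\in V$, and in particular for divergence-free test fields. Hence $N(u)-u'+\Delta u\in H^{-1}(\Omega)^3$ is a gradient $\nabla\pi$. Finally, $u'(t)\in V\subset L^3$ and $N(u(t))\in L^{3/2}$. ∎
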